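# The Approximability of Minimum-Cost Stable Roommates

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of finding a stable roommates matching of minimum cost. Factor-2 approximations have been known since the 1990s for costs that are monotone or U-shaped along each preference list. We settle the question of whether a constant factor is achievable for arbitrary non-negative costs: under the Unique Games Conjecture, it is not.

More precisely, we use necessary and prohibited rotations to show that the problem is equivalent to Min 2CNF Deletion under reductions that preserve the optimum. Hence it admits an $O(\sqrt{\log n})$-approximation, and it is NP-hard to approximate within a factor of 2.88. The lower bounds hold even if all lists have length at most three and we only count forbidden pairs. Moreover, under the same conjecture, we determine the optimal ratio for every family of cost sequences with two natural closure properties. Lastly, we give algorithms relative to a linear programming bound and extend the equivalence to strong stability with ties.

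## 1 Introduction

Maria schedules the two-person crews of an ambulance service. To keep her paramedics from arranging swaps behind her back, she collects their preferences and only uses stable pairings. Some crews are expensive for reasons unrelated to how well their members get along. For instance, two newcomers need a supervisor. Maria would like to forbid all such crews, but she finds that every stable pairing contains some of them. She therefore asks for a stable pairing that is as cheap as possible, or at least not much more expensive than necessary.

Formally, we are given a Stable Roommates (SR) instance in which each agent has a cost for each acceptable partner, and we look for a stable matching of minimum total cost. We call this problem **Min-Cost SR**. The special case of minimizing the number of forbidden pairs is **SR Min Forbidden**. Both problems are NP-hard, and we ask how well they can be approximated.

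**Related Work.** In the bipartite setting, a cheapest stable matching can be found in polynomial time [18]. Gusfield and Irving [13] asked about the roommates setting. Feder [10] showed that it is NP-hard already for the egalitarian objective, where costs are ranks, and that this case is as hard to approximate as Vertex Cover. Under the Unique Games Conjecture (UGC), this excludes ratios below 2 [20].

A ratio of 2 is achievable if costs are monotone along the preference lists [10, 11, 14]. Teo and Sethuraman [23] extended this to U-shaped costs, which first fall and then rise. Forbidden pairs do not have this shape, as they may appear in the middle of a list. Cseh and Manlove [9] studied the number of violated constraints on forced and forbidden pairs and proved that minimizing it is NP-hard. To the best of our knowledge, for arbitrary costs neither a constant ratio nor a lower bound above 2 was known.

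Concerning exact algorithms, the egalitarian problem is NP-hard for lists of length three [8] and fixed-parameter tractable with respect to the cost [5]. Cheng and Rosenbaum [6] recently showed that Min-Cost SR is fixed-parameter tractable with respect to a structural distance from bipartite instances.

Our starting point is the work of Boehmer and Heeger [4] on adapting a stable matching to forced and forbidden pairs. They characterize the presence of a pair by *necessary* and *prohibited* rotations, and they alter a given stable matching only where such rotations require it. That stable roommates matchings can be described by a 2-CNF formula goes back to Gusfield [12] and Feder [10]. The step from there to clause deletion is short, so we regard a polylogarithmic ratio as implicit in their work.

| Costs | Algorithm | Lower bound |
|---|---|---|
| non-negative | $O(\sqrt{\log n})$ (Cor. 1) | 2.88 (P ≠ NP) and every constant (UGC) (Cor. 1) |
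| peak factor at most $\lambda$ | $\lambda$ (Th. 4) | $\lambda-\varepsilon$ (UGC, Th. 2) |
| in $[1,W]$ | $W$ (any stable matching) | $W-\varepsilon$ (UGC, Th. 2) |
| integers of any sign | $\mathrm{LP}+O(\sqrt{\log n})(\mathrm{OPT}-\mathrm{LP})$ (Th. 5) | as in the first row |

*Table 1: Summary of the results. The peak factor is defined in Section 2 and the lower bound LP in Section 4.3.*

**Our Contributions.** We show that Min-Cost SR is equivalent to Min 2CNF Deletion, and we determine how the achievable ratio depends on the shape of the costs (see Table 1).

In the first part (Section 3), we prove the lower bounds, which are our main contribution. We reduce Min 2CNF Deletion to instances with lists of length three (Theorem 1). We then show that a single peak in the costs, repeated across agents, yields a lower bound that matches its relative height (Theorem 2). In particular, under the UGC, even if some stable matching has only an $\varepsilon$-fraction of forbidden pairs, it is NP-hard to find one with less than a $(1-\varepsilon)$-fraction.

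In the second part (Section 4), we prove the matching upper bounds. The main idea is to use necessary and prohibited rotations to *price* a pair instead of excluding it. A pair is used exactly if one particular clause on two rotations is violated, which gives the converse reduction (Theorem 3). Adapting an arbitrary stable matching to a half-integral optimum attains the lower bound of Theorem 2 (Theorem 4 and Corollary 2). Lastly, we measure the cost above the fractional optimum (Theorem 5) and allow ties (Theorem 6).

## 2 Preliminaries

An SR instance consists of a set of $n$ agents and a symmetric acceptability relation. Each agent $a$ has a strict order $\succ_a$ over the agents it accepts. A *matching* $M$ is a set of disjoint acceptable pairs, and $M(a)$ denotes the partner of $a$. An acceptable pair *blocks* $M$ if each of its agents is unmatched or prefers the other to its partner. A matching is *stable* if no pair blocks it. If $\{a,b\}$ lies in some stable matching, then it is a *stable pair* and $b$ is a *stable partner* of $a$. We always assume that a stable matching exists, which Irving's algorithm [17] checks.

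**Lemma 1** ([13, Theorem 4.5.2 and Lemma 4.3.9], [12]).

1. *All stable matchings match the same agents.*
2. *Let $M$ be stable and let $\{a,b\}\notin M$ be a stable pair. Then $M(a)\succ_a b$ if and only if $a\succ_b M(b)$.*
3. *All stable pairs can be found in polynomial time.*

> **Min-Cost SR**
> **Input:** An SR instance and a rational cost $c_a(b)$ for each agent $a$ and each agent $b$ it accepts.
> **Task:** Find a stable matching $M$ minimizing $c(M)=\sum_{a\text{ matched}}c_a(M(a))$.

Costs are non-negative unless stated otherwise, and OPT denotes the optimum. Weights on pairs correspond to *symmetric* costs, where $c_a(b)=c_b(a)$.

The *peak factor* of an instance is the smallest $\lambda\ge1$ such that
$$2\,c_a(b')\le\lambda\,\bigl(c_a(b)+c_a(b'')\bigr)\qquad\text{whenever } b\succeq_a b'\succeq_a b''.$$
It is $\infty$ if no such $\lambda$ exists. Monotone and U-shaped costs have peak factor at most 2. Costs in $[1,W]$ have peak factor at most $W$.

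> **Min 2CNF Deletion**
> **Input:** A multiset of clauses with at most two literals each, and non-negative clause weights.
> **Task:** Find a truth assignment minimizing the total weight of the violated clauses.

We use the following published results.

- **(F1)** Min 2CNF Deletion with $N$ variables has a randomized polynomial-time $O(\sqrt{\log N})$-approximation [2].¹
- **(F2)** For unit weights, it is NP-hard to approximate within any factor below $8\sqrt5-15>2.88$ [7].
- **(F3)** For unit weights, one can decide in $2.3146^B$ times polynomial time whether the optimum is at most $B$ [22].
- **(F4)** Under the UGC, the following task is NP-hard for every $\eta>0$. Given an $N$-vertex graph that has two disjoint independent sets of size $(\frac12-\eta)N$ each, find an independent set of size $\eta N$ [3].

¹ Weights are no obstacle. Optimum 0 is recognized by 2-SAT. Otherwise, guess the largest weight $Y$ violated by an optimal assignment, and let $K$ be the number of clauses. Replace a clause of weight $y\le Y$ by $\lfloor Ky/Y\rfloor$ copies and a heavier clause by $K^2+1$ copies. An assignment violating a heavy clause can be replaced by a better one satisfying all heavy clauses, and the rounding loses at most $Y$.

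## 3 Hardness of Approximation

Feder's reduction from Vertex Cover [10] uses gadgets with two stable states and connects them by pairs that are never matched. We use gadgets with three states and make the middle one expensive. We first describe these gadgets (Section 3.1) and then derive both lower bounds from them (Sections 3.2 and 3.3).

### 3.1 Encoding Selections as Stable Matchings

Consider a set of *items*, each with a left and a right *side*. Some pairs of sides belonging to different items are in *conflict*. A *selection* chooses at most one side of each item such that no two chosen sides are in conflict. Each item is then in one of the states *left*, *idle*, and *right*.

**Lemma 2.** *Given items and conflicts, one can construct in polynomial time an SR instance with the following properties. The agents are partitioned into one gadget per item. Each gadget has three perfect matchings, representing left, idle, and right. The stable matchings are exactly the unions of these matchings that represent selections. In addition, either one of the following can be ensured.*

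*(a) All lists have length at most three. Each gadget has an agent $u$ whose list consists of three distinct agents: its left, idle, and right partner, in this order.*

*(b) Each gadget has six agents, and its three matchings are disjoint. Every agent ranks its three gadget partners in the order left, idle, right or in the reverse order. All other agents it accepts come directly before its last choice.*

*Proof.* In both constructions, each side has designated agents called *ports*. For each conflict, a port of the one side and a port of the other side accept each other. We call such a pair a *link*. We will verify two properties.

- **(G1)** No pair inside a gadget blocks one of its three states. Every other perfect matching of the gadget is blocked by a pair inside the gadget.
- **(G2)** If a side is chosen, then its ports prefer their links to their partners. Otherwise, they prefer their partners to their links.

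These properties imply the lemma. By (G1) and (G2), a union of states is stable if and only if it represents a selection. In particular, the perfect matching $M_0$ in which all items are idle is stable. By Lemma 1(1), every stable matching is therefore perfect. Both agents of a link prefer their partners in $M_0$ to the link, so by Lemma 1(2) no link is a stable pair. Thus, every stable matching consists of perfect matchings of the gadgets, and these are states by (G1).

**Construction (a).** Let $t\ge1$ be an upper bound on the number of conflicts of a side. A gadget consists of the pair $\{u,u'\}$ and two paths, the left path $u,a_1,\dots,a_{2t},u'$ and the right path $u',b_1,\dots,b_{2t},u$. We set
$$u:\ a_1\succ u'\succ b_{2t},\qquad u':\ b_1\succ u\succ a_{2t}.$$
Each inner agent of a path ranks its successor first and its predecessor last. The ports of a side are the inner agents with odd index on its path. Each port is used for at most one link, which it ranks second.

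The partner of $u$ determines a perfect matching of the gadget, so there are exactly three. The idle state consists of $\{u,u'\}$ and all pairs $\{a_{2j-1},a_{2j}\}$ and $\{b_{2j-1},b_{2j}\}$. The left state replaces $\{u,u'\}$ and the pairs on the left path by
$$\{u,a_1\},\{a_2,a_3\},\dots,\{a_{2t},u'\}.$$
The right state does the same on the right path.

Each pair on a path is the last choice of one of its agents, so it cannot block a perfect matching. The pair $\{u,u'\}$ does not block either, because $u$ has its first choice in the left state and $u'$ has its first choice in the right state. This proves (G1). A port has its last choice if its side is chosen and its first choice otherwise, which proves (G2).

**Construction (b).** A gadget consists of agents $p_j$ and $q_j$ for $j\in\mathbb Z_3$. The left, idle, and right states are $\{\{p_j,q_{j+s}\}\mid j\in\mathbb Z_3\}$ for $s=0,1,2$, respectively. Each $p_j$ ranks its partners in the order left, idle, right, and each $q_j$ uses the reverse order. Agent $q_0$ is the port of the left side, and $p_0$ is the port of the right side. Ports rank their links directly before their last choice, so (G2) holds.

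No state is blocked from within the gadget, because the two agents of a pair rank the states in opposite orders. Each of the three remaining perfect matchings contains exactly one pair of each state. Let $p_j$ be the agent in its right pair, and consider the idle partner $q_{j+1}$ of $p_j$. This agent is matched neither by its idle pair nor by its right pair, as $p_j$ is matched to $q_{j+2}$. Hence both $p_j$ and $q_{j+1}$ have their last choice, and they block the matching. This proves (G1). ∎

### 3.2 Reduction from Min 2CNF Deletion

We now let each clause pick a literal that satisfies it, as in Karp's reduction to Clique [19].

**Theorem 1.** *An instance of Min 2CNF Deletion can be transformed in polynomial time into an instance of Min-Cost SR with the same optimum and lists of length at most three. Each stable matching $M$ yields, in polynomial time, an assignment of weight at most $c(M)$. Unit weights result in an instance of SR Min Forbidden.*

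*Proof.* We may assume that each clause has exactly two literals. To this end, replace an empty clause by clauses $(z)$ and $(\neg z)$ of the same weight on a new variable $z$, and repeat the literal of each unit clause.

Create one item per clause, whose sides are its two literals. Sides of different items are in conflict if their literals are complementary. Apply Lemma 2(a). In each gadget, let the cost of $u$ for its idle partner be the weight of the clause. All other costs are zero. A stable matching thus costs the total weight of the idle clauses. For unit weights, this is the number of its pairs of the form $\{u,u'\}$, which we declare forbidden.

$(\Rightarrow)$: Given an assignment, choose a true literal in each satisfied clause and leave the violated clauses idle. This is a selection, and its cost is the weight of the assignment.

$(\Leftarrow)$: Given a selection, no two chosen literals are complementary. Make them true and set the remaining variables arbitrarily. Only idle clauses can be violated. ∎

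The bound of three is best possible unless P = NP. For shorter lists, each component of the acceptability graph is a path or a cycle and has at most two stable matchings. Theorem 1 also holds for complete lists. Indeed, append the missing agents to all lists at cost zero. The new pairs block no union of states, and they are not stable pairs by the argument used for links.

### 3.3 Costs with a Single Peak

Next, we show that the relative height of a peak is a lower bound on the approximation ratio.

**Theorem 2.** *Let $0\le\alpha,\gamma\le\beta$ be rational with $\beta>0$, and let $\lambda=2\beta/(\alpha+\gamma)\in[1,\infty]$. Under the UGC, Min-Cost SR is NP-hard to approximate within any constant $\kappa<\lambda$. This holds for each of the following classes of instances, both of which have peak factor $\lambda$.*

*(a) All lists have length at most three, and the costs along each list are either all zero or $\alpha,\beta,\gamma$.*

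*(b) The costs are symmetric and take only the values $\alpha$, $\beta$, and $\gamma$, with $\beta$ used for all inner positions of a list and $\alpha,\gamma$ for its two ends.*

*Proof.* As $\kappa<\lambda$, there is an $\eta>0$ with
$$\kappa\Bigl(\bigl(\tfrac12+\eta\bigr)(\alpha+\gamma)+2\eta\beta\Bigr)<(1-2\eta)\beta. \tag{1}$$
Let $G$ be an $N$-vertex graph as in (F4). Create one item per vertex. For each edge of $G$, put the left sides of its endpoints in conflict, and likewise the right sides. Selections then correspond to ordered pairs of disjoint independent sets.

For (a), apply Lemma 2(a), give $u$ the costs $\alpha,\beta,\gamma$ in each gadget, and let all other costs be zero. For (b), apply Lemma 2(b). Let each pair of the left, idle, and right state cost $\alpha$, $\beta$, and $\gamma$ for both of its agents, and let links cost $\beta$.

In a list whose costs are not all zero, no cost exceeds $\beta$ and any two distinct positions cost at least $\alpha+\gamma$ together. Hence the peak factor is $\lambda$. After dividing by 6 in case (b), a gadget costs $\alpha$, $\beta$, or $\gamma$ according to its state.

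Each of the two promised independent sets has at most $(\frac12+\eta)N$ vertices, and together they miss at most $2\eta N$ vertices. Thus
$$\mathrm{OPT}\le N\Bigl(\bigl(\tfrac12+\eta\bigr)(\alpha+\gamma)+2\eta\beta\Bigr).$$
By (1), a $\kappa$-approximate stable matching costs less than $(1-2\eta)\beta N$. So more than $2\eta N$ items are not idle. Either the left or the right items then form an independent set of size more than $\eta N$, which is NP-hard to find by (F4). ∎

Two special cases of (b) are worth noting, both under the UGC. For $\alpha=\gamma=1$ and $\beta=W$, no polynomial-time algorithm improves on the ratio $W$, which every stable matching achieves. For $\alpha=\gamma=0$, declare the idle pairs forbidden. The proof shows that it is NP-hard to find a stable matching with less than a $(1-2\eta)$-fraction of forbidden pairs, even if one with at most a $2\eta$-fraction exists.

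## 4 Approximation Algorithms

We first describe stable matchings by necessary and prohibited rotations (Section 4.1). From this, we derive the reduction to Min 2CNF Deletion (Section 4.2) and two algorithms based on a linear relaxation (Section 4.3). Afterwards, we turn to ties (Section 4.4).

### 4.1 High-Level Idea and a Useful Formula

Stable matchings correspond to certain sets of eliminated rotations. Boehmer and Heeger [4] observe that a stable pair $\{a,b\}$ is present exactly if two conditions hold. The rotation that makes $b$ the last choice of $a$ is eliminated (it is necessary). No rotation that makes a better stable partner the last choice of $a$ is eliminated (these are prohibited).

For our purposes, it matters that the closest prohibited rotation suffices. The absence of a pair is then a single clause with two literals, to which we can attach the cost of the pair. To keep the proofs self-contained, we name each rotation by its effect on an agent.

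Let $b_a^1\succ_a\dots\succ_a b_a^{d(a)}$ be the stable partners of $a$. For $0\le i\le d(a)$, let $x_{a,i}$ stand for the statement "$a$ is matched to one of $b_a^1,\dots,b_a^i$". We treat $x_{a,0}$ as the constant false and, if $d(a)\ge1$, we treat $x_{a,d(a)}$ as the constant true. For the pair $\{a,b_a^i\}$, the variable $x_{a,i}$ plays the role of the necessary rotation and $x_{a,i-1}$ that of the prohibited one.

For an agent $b$ acceptable to $a$, let $r_a(b)$ be the number of stable partners that $a$ weakly prefers to $b$. The formula $\Phi$ consists of the following constraints, where an equivalence stands for two clauses.

- **(C1)** $x_{a,i-1}\rightarrow x_{a,i}$ for each agent $a$ and $1\le i\le d(a)$.
- **(C2)** $x_{a,r_a(b)-1}\leftrightarrow\neg x_{b,r_b(a)}$ for each agent $a$ and each stable partner $b$ of $a$.
- **(C3)** $x_{a,r_a(b)}\vee x_{b,r_b(a)}$ for each acceptable pair $\{a,b\}$.

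**Lemma 3.** *The satisfying assignments of $\Phi$ correspond bijectively to the stable matchings. Agent $a$ is matched to $b_a^i$ if and only if $x_{a,i}$ is true and $x_{a,i-1}$ is false. Moreover, each clause of $\Phi$ that contains a constant contains a constant true literal.*

*Proof.* $(\Rightarrow)$: Let $M$ be stable, and give each variable its intended value. This agrees with the constants by Lemma 1(1), and (C1) clearly holds. Constraint (C2) says that $M(a)\succ_a b$ if and only if $a\succ_b M(b)$. If $\{a,b\}\in M$, then both statements are false. Otherwise, they are equivalent by Lemma 1(2). Constraint (C3) holds because $\{a,b\}$ does not block $M$.

$(\Leftarrow)$: Consider a satisfying assignment. By (C1), each agent $a$ with $d(a)\ge1$ has a unique index $i$ such that $x_{a,i-1}$ is false and $x_{a,i}$ is true. We say that $a$ *picks* $b=b_a^i$.

By (C2) for $a$ and $b$, the variable $x_{b,r_b(a)}$ is true. By (C2) with the roles swapped, $x_{b,r_b(a)-1}$ is false. So $b$ picks $a$. The picks therefore form a matching in which all variables have their intended value. By (C3), this matching is stable.

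For the last statement, suppose that a clause contains a constant false literal. Its other literal is then true in every stable matching. Each variable $x_{a,i}$ with $1\le i<d(a)$ takes both values, because both $b_a^1$ and $b_a^{d(a)}$ are stable partners of $a$. Hence the other literal is a constant as well. ∎

We discard all clauses that contain a constant. Each remaining clause has two literals on distinct variables. The formula has $O(n^2)$ variables and can be computed in polynomial time by Lemma 1(3).

### 4.2 Reduction to Min 2CNF Deletion

**Theorem 3.** *An instance of Min-Cost SR can be transformed in polynomial time into an instance of Min 2CNF Deletion with the same optimum and $O(n^2)$ variables. Each assignment yields, in polynomial time, a stable matching whose cost is at most the weight of the assignment.*

*Proof.* For each agent $a$ and $1\le i\le d(a)$, create the *soft* clause $(x_{a,i-1}\vee\neg x_{a,i})$ of weight $c_a(b_a^i)$, and remove constant false literals from it. Add the clauses of $\Phi$ as *hard* clauses, each weighing more than all soft clauses together.

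By Lemma 3, an assignment satisfying $\Phi$ represents a stable matching $M$ and violates exactly one soft clause per matched agent $a$. This clause has weight $c_a(M(a))$, so the assignment has weight $c(M)$. An assignment violating $\Phi$ weighs more than any stable matching costs. In this case, we return an arbitrary stable matching. ∎

Together with (F1), (F2), and Theorem 2(a) for $\alpha=\gamma=0$ and $\beta=1$, Theorems 1 and 3 give our main result.

**Corollary 1.** *For every constant $\kappa$, Min-Cost SR has a polynomial-time $\kappa$-approximation if and only if Min 2CNF Deletion has one. Min-Cost SR admits a randomized polynomial-time $O(\sqrt{\log n})$-approximation. Already SR Min Forbidden with lists of length at most three is NP-hard to approximate within 2.88 and, under the UGC, within any constant.*

### 4.3 Algorithms Based on a Linear Relaxation

We now let the variables of $\Phi$ range over $[0,1]$. Write $x(v)=x_v$ and $x(\neg v)=1-x_v$ for the value of a literal. Let LP be the minimum of
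$$C(x)=\sum_a\sum_{i=1}^{d(a)}c_a(b_a^i)\,(x_{a,i}-x_{a,i-1})$$
subject to $x(\ell)+x(\ell')\ge1$ for each clause $(\ell\vee\ell')$ of $\Phi$. By Lemma 3, we have $\mathrm{LP}\le\mathrm{OPT}$. The differences $x_{a,i}-x_{a,i-1}$ form a fractional stable matching, so LP is at least the optimum of the usual relaxation [1].

The next lemma combines the doubling technique of Hochbaum et al. [16] with a rewriting of the objective in the spirit of roof duality [15].

**Lemma 4.** *For integer costs of any sign, one can compute in polynomial time an optimal solution $x^*$ with values in $\{0,\frac12,1\}$. One can also compute non-negative integers $y_K$ for the clauses and $y_\ell$ for the literals such that, for all $x$,*
$$2\bigl(C(x)-\mathrm{LP}\bigr)=\sum_{K=(\ell\vee\ell')\in\Phi}y_K\bigl(x(\ell)+x(\ell')-1\bigr)+\sum_\ell y_\ell\,x(\ell). \tag{2}$$

*Proof.* Write $C(x)=C_0+\sum_v g_vx_v$ with integer coefficients. Consider a second linear program with one variable $z_\ell\in[0,1]$ per literal. It minimizes
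$$D(z)=2C_0+\sum_v g_v\,(z_v+1-z_{\neg v})$$
subject to $z_\ell-z_{\neg\ell'}\ge0$ and $z_{\ell'}-z_{\neg\ell}\ge0$ for each clause $(\ell\vee\ell')$.

If $x$ is feasible, then $z_\ell=x(\ell)$ is feasible and $D(z)=2C(x)$. Conversely, if $z$ is feasible, then $x(\ell)=(z_\ell+1-z_{\neg\ell})/2$ defines a feasible $x$ with $D(z)=2C(x)$. To see feasibility, add the two constraints of a clause. So the second program has optimum $2\,\mathrm{LP}$.

Its constraints are bounds and differences of two variables, so its matrix is totally unimodular. We can therefore compute integral optimal primal and dual solutions in polynomial time. The primal solution yields $x^*$. The dual solution expresses $D(z)-2\,\mathrm{LP}$ as a non-negative integer combination of the slacks of the constraints, identically in $z$. After substituting $z_\ell=x(\ell)$, each slack has the form $x(\ell)+x(\ell')-1$ or $x(\ell)$. This gives (2). ∎

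Our first algorithm starts from an arbitrary stable matching and changes only what $x^*$ prescribes, in the manner of [4]. This rounding underlies the known 2-approximations [10, 16, 23]. The point here is that, by Theorem 2, it is optimal for every peak factor.

**Theorem 4.** *On instances with finite peak factor $\lambda$, a stable matching of cost at most $\lambda\cdot\mathrm{LP}$ can be found in polynomial time.*

*Proof.* We scale the costs to integers.

**The Algorithm.**

1. Compute a stable matching and the assignment $x^1$ representing it.
2. Compute $x^*$ using Lemma 4.
3. For each variable $v$, set $x_v=x^1_v$ if $x^*_v=\frac12$, and set $x_v=x^*_v$ otherwise.
4. Return the matching $M$ represented by $x$.

**Proof of Correctness.** In each clause of $\Phi$, either some literal has value 1 in $x^*$, or both literals have value $\frac12$. In the first case, this literal stays true. In the second case, $x$ agrees with $x^1$ on the clause. So $x$ satisfies $\Phi$, and $M$ is stable.

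Fix a matched agent $a$. The sequence $x^*_{a,0},\dots,x^*_{a,d(a)}$ is non-decreasing from 0 to 1. Let $i$ be the first index with value at least $\frac12$, and let $k$ be the first index with value 1. Then $a$ contributes $\frac12\bigl(c_a(b_a^i)+c_a(b_a^k)\bigr)$ to $C(x^*)$.

Since $x_{a,i-1}=0$ and $x_{a,k}=1$, we have $M(a)=b_a^j$ for some $i\le j\le k$. By the definition of the peak factor, $c_a(b_a^j)$ is at most $\lambda$ times the contribution of $a$. Summing over all agents gives $c(M)\le\lambda\cdot\mathrm{LP}$. ∎

**Corollary 2.** *Let $\mathcal C$ be a family of non-negative rational sequences that contains the all-zero sequences and is closed under deleting and repeating entries. Let $\lambda(\mathcal C)$ be the supremum of their peak factors. Consider Min-Cost SR with the costs along each list forming a sequence from $\mathcal C$. If $\lambda(\mathcal C)$ is finite, then this problem has a polynomial-time $\lambda(\mathcal C)$-approximation. Under the UGC, it is NP-hard to approximate within any constant below $\lambda(\mathcal C)$.*

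*Proof.* The upper bound is Theorem 4. For $1\le\kappa<\lambda(\mathcal C)$, the closure properties yield a sequence $(\alpha,\beta,\gamma)\in\mathcal C$ with $2\beta>\kappa(\alpha+\gamma)$. We may assume $\beta\ge\alpha,\gamma$, as otherwise we replace $\beta$ by a copy of the larger end. Now apply Theorem 2(a). ∎

Our second algorithm uses the dual part of Lemma 4 to approximate only the cost in excess of LP. It permits negative costs and thus also covers maximization.

**Theorem 5.** *For integer costs of any sign, a stable matching of cost at most*
$$\mathrm{LP}+O(\sqrt{\log n})\,(\mathrm{OPT}-\mathrm{LP})$$
*can be found in randomized polynomial time. Moreover, for any integer $k\ge\mathrm{LP}$, one can decide whether $\mathrm{OPT}\le k$ in $5.36^{\,k-\mathrm{LP}}$ times polynomial time.*

*Proof.* Let $x$ be a truth assignment satisfying $\Phi$. For a clause $(\ell\vee\ell')$ of $\Phi$, the term $x(\ell)+x(\ell')-1$ is 1 if $(\neg\ell\vee\neg\ell')$ is violated and 0 otherwise. Similarly, $x(\ell)$ indicates whether $(\neg\ell)$ is violated.

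Take these clauses as soft clauses with weights $y_K$ and $y_\ell$, and make the clauses of $\Phi$ hard as in Theorem 3. By (2), the assignment representing a stable matching $M$ has weight $2(c(M)-\mathrm{LP})$. The first statement now follows from (F1).

For the second statement, let $B=2(k-\mathrm{LP})$, which is an integer. Replace each hard clause by $B+1$ copies and each soft clause of weight $y$ by $\min(y,B+1)$ copies. Then $\mathrm{OPT}\le k$ if and only if some assignment violates at most $B$ clauses. We apply (F3). Since $2.3146^2<5.36$, the factors polynomial in $B$ are absorbed. ∎

### 4.4 Strong Stability

Now let the preferences contain ties. A matching is *strongly stable* if there is no acceptable pair whose agents both weakly prefer each other to their current situation, at least one of them strictly. Two matchings are *equivalent* if every agent is indifferent between them. Strong stability depends only on the equivalence class.

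We use the following results of Kunysz [21], in the form presented in [4]. Suppose that a strongly stable matching exists. Then all strongly stable matchings match the same agents. One can compute in polynomial time a poset of rotations, grouped into dual pairs. The classes of strongly stable matchings correspond bijectively to the sets $Z$ that are closed under predecessors and contain exactly one rotation of each dual pair. Each matched agent has a chain of rotations, and the rank of its partner is a strictly increasing function of how many of them lie in $Z$.

The conditions on $Z$ form a 2-CNF formula $\Psi$. An agent has a given rank exactly if one rotation of its chain lies in $Z$ and the next one does not, where one condition is omitted at each end of the chain. The new difficulty is that the rank no longer determines the partner, and hence not the cost.

**Theorem 6.** *Theorem 3 and Corollary 1 also hold for finding a strongly stable matching of minimum cost in SR instances with ties.*

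*Proof.* The lower bounds carry over, as strict preferences are a special case. For the reduction, break ties between matchings of equal cost by a lexicographic perturbation of the pair weights $c_a(b)+c_b(a)$. Each class then has a unique cheapest matching. We can compute it as a minimum-weight perfect matching on the matched agents, using only pairs in which both agents have their prescribed rank.

**Claim.** *Let $M$ and $M'$ be the cheapest matchings of their classes. If $a$ is indifferent between them, then $M(a)=M'(a)$.*

*Proof of Claim.* Otherwise, $a$ lies on a cycle $Q$ of $M\triangle M'$. Suppose that some agent on $Q$ strictly prefers one of its two pairs on $Q$. The other agent of that pair must then strictly prefer its own other pair, since otherwise $M$ or $M'$ is blocked. This propagates around $Q$ and reaches $a$, a contradiction.

So all agents on $Q$ are indifferent. Thus $M\triangle Q$ is equivalent to $M$, and $M'\triangle Q$ is equivalent to $M'$. Both are strictly more expensive than the matchings they come from with respect to the perturbed weights. This is impossible, as together they use the same pairs as $M$ and $M'$. ∎

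By the claim, each agent $a$ and each rank $r$ that it attains determine a partner $\pi(a,r)$. This is the partner of $a$ in the cheapest matching of any class giving rank $r$ to $a$. We compute it by finding such a class with 2-SAT and then finding its cheapest matching.

Make the clauses of $\Psi$ hard. For each such $a$ and $r$, add a soft clause of weight $c_a(\pi(a,r))$ stating that $a$ does not have rank $r$. This clause has at most two literals. An assignment satisfying $\Psi$ now weighs exactly as much as the cheapest matching of its class costs. The rest is as in Theorem 3. ∎

## 5 Conclusion

We have shown that finding a cheapest stable roommates matching is equivalent to Min 2CNF Deletion. Under the UGC, a restriction on the shape of the costs as in Corollary 2 permits a constant ratio exactly if it bounds the peak factor, and this bound is the optimal ratio. In particular, the restriction to U-shaped costs in the classical 2-approximations cannot simply be dropped.

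We have not determined the exact growth of the best ratio for arbitrary costs. Under the UGC, it is unbounded and at most $O(\sqrt{\log n})$. By Theorems 1 and 3, closing this gap is the same task as closing it for Min 2CNF Deletion. For future work, it would be interesting to know whether restrictions on the acceptability graph, such as planarity, allow for constant ratios with arbitrary costs.

## References

[1] H. Abeledo and U. Rothblum. Stable matchings and linear inequalities. *Discrete Applied Mathematics* 54, 1994.

[2] A. Agarwal, M. Charikar, K. Makarychev, and Y. Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. *STOC*, 2005.

[3] N. Bansal and S. Khot. Optimal long code test with one free bit. *FOCS*, 2009.

[4] N. Boehmer and K. Heeger. Adapting stable matchings to forced and forbidden pairs. arXiv preprint, 2022.

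[5] J. Chen, D. Hermelin, M. Sorge, and H. Yedidsion. How hard is it to satisfy (almost) all roommates? *ICALP*, 2018.

[6] C. T. Cheng and W. Rosenbaum. Bridging the gap between stable marriage and stable roommates: A parameterized algorithm for optimal stable matchings. arXiv:2603.26943, 2026.

[7] M. Chlebík and J. Chlebíková. Minimum 2SAT-Deletion: Inapproximability results and relations to Minimum Vertex Cover. *Discrete Applied Mathematics* 155, 2007.

[8] Á. Cseh, R. W. Irving, and D. F. Manlove. The stable roommates problem with short lists. *Theory of Computing Systems* 63, 2019.

[9] Á. Cseh and D. F. Manlove. Stable marriage and roommates problems with restricted edges: Complexity and approximability. *Discrete Optimization* 20, 2016.

[10] T. Feder. A new fixed point approach for stable networks and stable marriages. *Journal of Computer and System Sciences* 45, 1992.

[11] T. Feder. Network flow and 2-satisfiability. *Algorithmica* 11, 1994.

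[12] D. Gusfield. The structure of the stable roommate problem: Efficient representation and enumeration of all stable assignments. *SIAM Journal on Computing* 17, 1988.

[13] D. Gusfield and R. W. Irving. *The Stable Marriage Problem: Structure and Algorithms*. MIT Press, 1989.

[14] D. Gusfield and L. Pitt. A bounded approximation for the minimum cost 2-SAT problem. *Algorithmica* 8, 1992.

[15] P. L. Hammer, P. Hansen, and B. Simeone. Roof duality, complementation and persistency in quadratic 0–1 optimization. *Mathematical Programming* 28, 1984.

[16] D. S. Hochbaum, N. Megiddo, J. Naor, and A. Tamir. Tight bounds and 2-approximation algorithms for integer programs with two variables per inequality. *Mathematical Programming* 62, 1993.

[17] R. W. Irving. An efficient algorithm for the "stable roommates" problem. *Journal of Algorithms* 6, 1985.

[18] R. W. Irving, P. Leather, and D. Gusfield. An efficient algorithm for the "optimal" stable marriage. *Journal of the ACM* 34, 1987.

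[19] R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972.

[20] S. Khot and O. Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. *Journal of Computer and System Sciences* 74, 2008.

[21] A. Kunysz. The strongly stable roommates problem. *ESA*, 2016.

[22] D. Lokshtanov, N. S. Narayanaswamy, V. Raman, M. S. Ramanujan, and S. Saurabh. Faster parameterized algorithms using linear programming. *ACM Transactions on Algorithms* 11, 2014.

[23] C.-P. Teo and J. Sethuraman. The geometry of fractional stable matchings and its applications. *Mathematics of Operations Research* 23, 1998.
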